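\documentclass[preprint,12pt]{elsarticle}
\usepackage[a4paper, total={5.9in, 9in]}{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{When Quantal Response Equilibrium Attains the Rationalizable Bounds: A Characterization for All Finite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the distributions $p$ of private payoff shocks are transparent, rationality and common belief in rationality place bounds on the frequency of each action. Liu and Maccheroni gave a sufficient condition, essentially confined to $2\times2$ games, for these bounds to be attained by quantal response equilibria (QRE) whatever $p$ is. We give a necessary and sufficient condition for any finite numbers of players and actions, with no genericity assumption. It applies to the expectation of any function of the action profile, and it can be checked in polynomial time. In two-person games we also settle the question for each fixed $p$ with positive densities, including logit and probit. Further, we characterize the games in which a unique QRE is always the unique rationalizable profile of action distributions. In generic games both conditions force supermodularity, which gives a converse to the theorem of Milgrom and Roberts in this setting.
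\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\noindent Quantal response equilibrium (QRE), due to McKelvey and Palfrey \cite{mp95}, is a standard model for data from games. Each agent observes private shocks to her payoffs and best responds to the distribution of play in the other populations. The model thus assumes that she knows this distribution. It is natural to ask how much of its predictive content depends on that assumption.

Liu and Maccheroni \cite{lm} approach the question through the $\Delta$-rationalizability of Battigalli and Siniscalchi \cite{bs03}. They assume rationality, common belief in rationality, and transparency of the profile $p$ of shock distributions, and they call the resulting action distributions $\Delta^p$-rationalizable. These include the QRE distributions. Their main result (Theorem~1 of \cite{lm}) gives a condition on a $2\times2$ game under which, for every $p$, the least rationalizable frequency of an action equals its least QRE frequency. They extend the condition to larger two-person games but show that there it holds only in degenerate cases. This leaves open which games have the property.

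This paper answers the question for all finite games. We study a directed graph whose vertices are \emph{switches}, that is, moves of one player from one action to another. An arrow from one switch to a second records that the second makes the first more profitable. An action is \emph{coherent} if, starting from the switches into it, one never reaches both a switch and its reverse; switches that are settled by finitely many rounds of reasoning are disregarded. Theorem~\ref{thm:main} shows that QRE attains the rationalizable bounds for every $p$ if and only if the action is coherent. The same holds for welfare, or any other function of the action profile.

Three further results follow. Theorem~\ref{thm:two} fixes a two-person game and any $p$ with positive densities: the bound for an incoherent action is attained only if a single profile is rationalizable. Theorem~\ref{thm:unique} characterizes the finite games in which, for every $p$, uniqueness of QRE implies that nothing else is rationalizable. Corollary~\ref{cor:generic} shows that in generic games the conditions amount to supermodularity under some ordering of the actions.

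The main difficulty arises with three or more players. The arrows then depend on the profile at which they are drawn, so coherence is a local condition and need not come from any ordering of the actions. Attaining a bound, however, requires one profile to be a \emph{global} maximizer of many multilinear functions at once. We pass from the local to the global property by an algebraic argument (Lemmas~\ref{lem:rigid} and~\ref{lem:key}).

That complementarities are sufficient is well known. Milgrom and Roberts \cite{mr90} proved that the extremal rationalizable strategies of a supermodular game are equilibria. For incomplete information, see Van Zandt and Vives \cite{vv07}, van Sloun \cite{vs25}, and Cohen and Li \cite{cl26}. Guesnerie and Jara-Moroni \cite{gj11} contrast complements with substitutes in large populations, and Aradillas-L\'opez and Tamer \cite{at08} use rationalizable bounds on choice probabilities in binary games for identification. Whether a binary-action network game can be relabeled into a supermodular one is studied by Vanelli, Arditti, Como, and Fagnani \cite{vacf25}, who use Harary's \cite{h53} balance of signed graphs, and by Neary \cite{n26}, who also obtains a converse concerning the existence of pure equilibria. Echenique \cite{e04} asks when a game has complementarities under some order. Our contributions relative to this work are the necessity results and sufficiency in games that no ordering makes supermodular.\footnote{Several tools have precedents. Our graph refines the graph on actions in \cite{lm} and resembles the implication graph of Aspvall, Plass, and Tarjan \cite{apt79}. That agreement of signs forces payoff differences to be proportional is an idea found in Morris and Ui \cite{mu04}. That shocks can be chosen to make any interior profile a QRE is due to Haile, Horta\c{c}su, and Kosenok \cite{hhk08}. The last step in the proof of Theorem~\ref{thm:unique} follows the equality case of Wielandt's \cite{w50} eigenvalue bound.}

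Section~\ref{sec:model} sets up the model. Section~\ref{sec:bounds} treats the bounds, Section~\ref{sec:unique} treats uniqueness and generic games, and Section~\ref{sec:concl} concludes. \ref{app:proofs} contains the proofs, and \ref{app:alg} shows how to check the conditions.

\section{Quantal response equilibrium and rationalizable distributions}\label{sec:model}

\subsection{Quantal response equilibrium}

\noindent Fix a finite game $G=\langle I,(A_j,u_j)_{j\in I}\rangle$ with $|I|\ge2$ and $|A_j|\ge2$. Put $A=\times_jA_j$ and $X=\times_j\Delta(A_j)$. A \emph{statistic} is a function $f:A\to\mathbb R$, extended to $X$ by taking expectations under independent play. Payoff functions are statistics, and so is the frequency $\pi\mapsto\pi_i(a_i)$ of an action.

An agent in population $i$ has a type $\theta_i\in\Theta_i=\mathbb R^{A_i}$. An action $a$ is a \emph{best response} for $\theta_i$ to $\pi\in X$ iff it maximizes $u_i(a,\pi_{-i})+\theta_{i,a}$. Types have distribution $p_i$. Throughout, $p=(p_j)_{j\in I}$ ranges over the profiles of distributions that have densities. We call $p$ \emph{positive} iff the densities are positive everywhere.

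Almost every type has a unique best response to a given $\pi$. Let $\sigma_i(\pi)\in\Delta(A_i)$ be its distribution. By dominated convergence, $\sigma:X\to X$ is continuous.

\begin{definition}
A \textbf{quantal response equilibrium} is a fixed point of $\sigma$. The set of QREs is denoted by $Q(p)$.
\end{definition}

The set $Q(p)$ is compact, and it is nonempty by Brouwer's theorem.

\subsection{\texorpdfstring{$\Delta^p$}{Delta-p}-rationalizability}

\noindent The following restates Definitions~2 and~3 of \cite{lm}. As there, beliefs about different populations are independent.

\begin{definition}
Let $\Sigma_i^0=\Theta_i\times A_i$. Given $\Sigma_i^n$, let $R_i^n$ consist of the $A_i$-marginals of the probability measures on $\Sigma_i^n$ whose $\Theta_i$-marginal is $p_i$, and let $R^n=\times_jR_j^n$. Let $\Sigma_i^{n+1}$ consist of the pairs $(\theta_i,a_i)\in\Sigma_i^n$ such that $a_i$ is a best response for $\theta_i$ to some $\pi\in R^n$. The set of \textbf{$\Delta^p$-rationalizable} profiles of action distributions is $R(p)=\bigcap_nR^n$.
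\end{definition}

The set $R(p)$ is compact and contains $Q(p)$ (Proposition~1 of \cite{lm}; see also Lemma~\ref{lem:R} below). Hence
\[
q^*_{i,a_i}:=\min_{\pi\in R(p)}\pi_i(a_i)\ \le\ \min_{\pi\in Q(p)}\pi_i(a_i)=:\underline\pi_{i,a_i}.
\]
We want to know when equality holds.

\subsection{Switches and cross effects}

\noindent A \emph{switch} is a triple $v=(i,a,b)$ with $a,b\in A_i$ distinct, read as ``$i$ plays $a$ instead of $b$.'' Its \emph{reverse} is $\bar v=(i,b,a)$. Let $d_v$ be the vector equal to $e_a-e_b$ in $i$'s coordinates and zero elsewhere, where $e_a$ is the point mass on $a$. The derivative of a statistic $f$ along $d_v$ is
\[
\partial_vf(\pi)=f(a,\pi_{-i})-f(b,\pi_{-i}),
\]
which is a statistic that does not depend on $\pi_i$. The \emph{gain} from $v$ is $g_v=\partial_vu_i$. The \emph{cross effect} of a switch $w$ on $v$ is $\partial_wg_v$. It is zero if $v$ and $w$ belong to the same player, and it is constant in two-person games.

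Write $v\to w$ iff $\partial_wg_v\not\equiv0$. This relation is unaffected by reversing either switch. Call $v$ \emph{persistent} iff there is an infinite sequence $v\to v_1\to v_2\to\cdots$, repetitions allowed. In a generic game every switch is persistent.

\section{When QRE attains the \texorpdfstring{$\Delta^p$}{Delta-p}-rationalizable bounds}\label{sec:bounds}

\noindent We begin with an informal example that shows what can go wrong.

\begin{example}\label{ex:coord}
Two players choose from $\{a,b,c\}$ and each gets $1$ if they match and $0$ otherwise. Let $p$ be positive, and suppose that a QRE $\pi$ gives $\pi_1(a)$ its largest rationalizable value. Then almost every type that can justify $a$ must choose it. So $\pi$ must maximize over $R(p)$ both gains, $\pi_2(a)-\pi_2(b)$ and $\pi_2(a)-\pi_2(c)$.

The first gain increases when agents of population 2 move from $b$ to $c$. Thus $\pi$ must also maximize the gain from $(2,c,b)$. The second increases when they move from $c$ to $b$, so $\pi$ must maximize the gain from $(2,b,c)$. These last two gains are negatives of each other. Both can be maximal only if they are constant on $R(p)$. $\blacktriangle$
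\end{example}

To formalize this, fix $\pi\in X$. Draw an arrow $v\Rightarrow w$ iff $\partial_wg_v(\pi)>0$, and, for a statistic $f$, an arrow $f\Rightarrow w$ iff $\partial_wf(\pi)>0$. A switch is \emph{reachable at $\pi$} from $f$, or from $v$, iff a path of such arrows leads to it. Note that $v\Rightarrow w$ iff $\bar v\Rightarrow\bar w$.

\begin{definition}
A statistic $f$ is \textbf{coherent} iff there are no $\pi\in X$ and persistent switch $w$ such that both $w$ and $\bar w$ are reachable from $f$ at $\pi$. An action is coherent iff its frequency is.
\end{definition}

Coherence does not involve $p$, and $f$ is coherent iff $-f$ is.

\begin{theorem}\label{thm:main}
For every finite game and every statistic $f$, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is coherent;
\item[(ii)] for every $p$, $\min_{Q(p)}f=\min_{R(p)}f$ and $\max_{Q(p)}f=\max_{R(p)}f$;
\item[(iii)] for every positive $p$, $\min_{Q(p)}f=\min_{R(p)}f$.
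\end{itemize}
In particular, $q^*_{i,a_i}=\underline\pi_{i,a_i}$ for every $p$ if and only if $a_i$ is coherent.
\end{theorem}

\begin{remark}\label{rem:22}
In a $2\times2$ game, take one switch $v$ of player 1 and one switch $w$ of player 2, and let $\kappa=\partial_wg_v\cdot\partial_vg_w$. Condition (C1) in Theorem~1 of \cite{lm} says $\kappa=0$, in which case no switch is persistent. Condition (C2) says $\kappa>0$. Together they are equivalent to coherence. That theorem also asserts strict inequality when both conditions fail and there are several QREs. This case does not occur: if $\kappa<0$, the composition of the two response functions is nonincreasing, so the QRE is unique.
\end{remark}

The next two examples are covered neither by \cite{lm} nor by supermodularity.

\begin{example}\label{ex:entry}
Player 1 stays out ($a$) or enters in one of two ways ($b$ or $c$). Player 2 chooses a number in $\{0,1,2\}$; she receives that number if player 1 enters and $0$ otherwise. Let
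\[
u_1(a,\cdot)=(0,0,0),\qquad u_1(b,\cdot)=(0,1,3),\qquad u_1(c,\cdot)=(0,2,3).
\]
No order on $A_2$ makes both $(0,1,3)$ and the difference $(0,1,0)$ monotone, so no ordering makes the game supermodular. From the frequency of $a$ one reaches only $(1,a,b)$, $(1,a,c)$, and the switches of player 2 to smaller numbers. Hence $a$ is coherent. $\blacktriangle$
\end{example}

\begin{example}\label{ex:five}
Five players choose from $\{-1,1\}$, with $u_1=u_2=a_1a_2$ and $u_3=u_4=a_3a_4$. Write $i^+$ and $i^-$ for the switches of $i$ to $1$ and to $-1$.

If $u_5=a_5a_1a_3$, the cross effects on player 5 change sign with $\pi$. Still, at each $\pi$ at most one switch of each player is reachable from any action, so all actions are coherent.

If instead $u_5=a_5a_1a_2$, take $\pi$ at which $a_1$ has positive mean and $a_2$ has negative mean. Then $5^+\Rightarrow1^-$ and $5^+\Rightarrow2^+\Rightarrow1^+$, so the actions of player 5 are not coherent. $\blacktriangle$
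\end{example}

For an incoherent action, Theorem~\ref{thm:main} yields some $p$ under which the bound is not attained. One might suspect that this $p$ has to be unusual. With two players it does not.

\begin{theorem}\label{thm:two}
Consider a two-person game and an action $a_i$.
\begin{itemize}
\item[(a)] For each positive $p$, $q^*_{i,a_i}=\underline\pi_{i,a_i}$ if and only if $a_i$ is coherent or $|R(p)|=1$.
\item[(b)] If $a_i$ is not coherent, then $q^*_{i,a_i}<\underline\pi_{i,a_i}$ for some positive $p$ under which each player's shocks are i.i.d.\ across her actions.
\end{itemize}
\end{theorem}

For instance, whenever a two-person game has several logit equilibria at a given precision, the actions whose lower bounds are attained are exactly the coherent ones.

\section{When a unique QRE is the only rationalizable profile}\label{sec:unique}

\subsection{The characterization}

\noindent If $|R(p)|=1$, agents can deduce the QRE by reasoning alone. By Theorem~\ref{thm:main}, uniqueness of QRE guarantees this when all actions are coherent. The exact condition is weaker.

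\begin{definition}
A game is \textbf{balanced} iff there are no $\pi\in X$ and switch $w$ such that $\bar w$ is reachable from $w$ at $\pi$.
\end{definition}

\begin{theorem}\label{thm:unique}
For every finite game, the following are equivalent:
\begin{itemize}
\item[(i)] the game is balanced;
\item[(ii)] for every $p$, $|Q(p)|=1$ implies $R(p)=Q(p)$;
\item[(iii)] for every positive $p$, $|Q(p)|=1$ implies $R(p)=Q(p)$.
\end{itemize}
\end{theorem}

The game in Example~\ref{ex:entry} and both games in Example~\ref{ex:five} are balanced. The game in Example~\ref{ex:coord} is not, although its players have identical interests:
\[
(1,a,b)\Rightarrow(2,a,c)\Rightarrow(1,b,c)\Rightarrow(2,b,a)\Rightarrow(1,b,a).
\]

\subsection{Generic games}

\noindent Call a game \emph{fully interactive} iff $v\to w$ whenever $v$ and $w$ belong to different players. This holds for all payoffs outside a finite union of proper linear subspaces. Given linear orders on the action sets, call $(i,a,b)$ \emph{upward} iff $a>b$. The game is \emph{supermodular} under these orders iff $\partial_wg_v\ge0$ on $X$ for all upward $v$ and $w$; this is the usual condition of increasing differences.

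\begin{corollary}\label{cor:generic}
Consider a fully interactive game.
\begin{itemize}
\item[(a)] A nonconstant statistic $f$ satisfies the conditions of Theorem~\ref{thm:main} if and only if, under some linear orders, the game is supermodular and $f$ is nondecreasing.
\item[(b)] The game satisfies the conditions of Theorem~\ref{thm:unique} if and only if it is supermodular under some linear orders.
\end{itemize}
\end{corollary}

Reversing all the orders preserves supermodularity. So, generically, $q^*_{i,a_i}=\underline\pi_{i,a_i}$ holds for every $p$ exactly when $a_i$ is a highest or lowest action in a supermodular game. If the conclusions of Milgrom and Roberts \cite{mr90} are to survive all private payoff shocks, their hypothesis is generically necessary.

\section{Concluding remarks}\label{sec:concl}

\noindent Our results tell an analyst which predictions of QRE rely on correct beliefs. Suppose that a coherent statistic falls outside the interval spanned by its QRE values. Then the data contradict $\Delta^p$-rationalizability itself, and a failure to coordinate on an equilibrium cannot explain them. For an incoherent statistic this inference is invalid for some $p$. For the lower bound on an incoherent action in a two-person game, it is invalid for every positive $p$ with $|R(p)|>1$.

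Theorems~\ref{thm:main} and~\ref{thm:unique} quantify over all shock distributions, as does Theorem~1 of \cite{lm}. Part (b) of Theorem~\ref{thm:two} does not extend to three players. With actions $\pm1$, let $u_1=-u_2=a_1a_2a_3$ and $u_3=0$. The actions of player 1 are not coherent. Yet under i.i.d.\ shocks player 3 mixes evenly, which removes all interaction and gives $|R(p)|=1$. We do not characterize the games with three or more players in which the bounds are attained for all i.i.d.\ shocks.

\appendix
\section{Proofs}\label{app:proofs}

\noindent We write $Q$ and $R$ when $p$ is fixed. Statistics and their products are regarded as polynomials on the affine hull of $X$. A product of nonzero polynomials is nonzero, and a nonzero polynomial is nonzero on a dense open subset of $X$.

\subsection{The rationalizable set}

\noindent For a nonempty compact product set $Y\subseteq X$, let $B_i^Y(\theta_i)$ be the set of best responses for $\theta_i$ to members of $Y$. Each set $\{\theta_i:a\in B_i^Y(\theta_i)\}$ is closed. Put
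\[
m_i^Y(B)=p_i\{\theta_i:B_i^Y(\theta_i)=B\},\qquad T_i(Y)=\sum_{\emptyset\ne B\subseteq A_i}m_i^Y(B)\,\Delta(B),
\]
and $T(Y)=\times_iT_i(Y)$. Thus $T_i(Y)$ is the set of distributions obtained when each type chooses, possibly at random, from $B_i^Y(\theta_i)$. In particular, $T$ is monotone under inclusion.

Let $L(p)$ be the set of switches $(i,a,b)$ such that $m_i^R(B)>0$ for some $B$ containing $a$ and $b$.

\begin{lemma}\label{lem:R}
(a) $R$ is a nonempty compact product set and $R=T(R)$. If $Y\subseteq T(Y)$, then $Y\subseteq R$. In particular, $Q\subseteq R$.

(b) $|R|=1$ iff $L(p)=\emptyset$. If $v\in L(p)$, then $g_v$ is not constant on $R$, and $v\to w$ for some $w\in L(p)$. Hence all members of $L(p)$ are persistent.
\end{lemma}

\begin{proof}
(a) By induction, $R^0=X$, $R^{n+1}=T(R^n)\subseteq R^n$, and these sets are nonempty and compact. By compactness, the finite sets $B_i^{R^n}(\theta_i)$ decrease to $B_i^R(\theta_i)$. Hence $m_i^{R^n}\to m_i^R$, and $T(R^n)\to T(R)$ in the Hausdorff metric. Since also $R^{n+1}\to R$, we get $R=T(R)$. If $Y\subseteq T(Y)$, then $Y\subseteq R^n$ for all $n$ by monotonicity. For a QRE $\pi$, take $Y=\{\pi\}$.

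(b) Since $R=T(R)$, the differences of points of $R$ span the same space as the vectors $d_w$, $w\in L(p)$. This gives the first claim. Let $v=(i,a,b)$ and suppose that $g_v$ equals a constant $c$ on $R$. Then $a,b\in B_i^R(\theta_i)$ forces $\theta_{i,b}-\theta_{i,a}=c$, a null event, so $v\notin L(p)$. Finally, a statistic that is not constant on $R$ has a nonzero derivative along some $d_w$ with $w\in L(p)$.
\end{proof}

\subsection{From local signs to global maxima}

\noindent Suppose that finitely many polynomials on a cube $[0,1]^N$ are nonzero at $0$. Then, for a dense set of points $t$, they are nonzero at $t$ and at every point obtained from $t$ by setting some coordinates to zero. We call such $t$ \emph{generic} for these polynomials. A function is \emph{multi-affine} iff it is affine in each coordinate.

\begin{lemma}\label{lem:rigid}
Let $g$ and $h$ be multi-affine on $[0,1]^N$, where $N$ is finite. Suppose that, for each $k\in N$, $\partial_kg\cdot\partial_kh\ge0$ on the cube and $\partial_kh(0)\ne0$. If $0$ maximizes $h$, then $0$ maximizes $g$.
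\end{lemma}

\begin{proof}
We use induction on $|N|$; the case $N=\emptyset$ is trivial. The rational function $\lambda_k=\partial_kg/\partial_kh$ does not depend on $t_k$. Among the $\lambda_k$, choose one, $\lambda$, that depends on the largest number of variables, and put $C=\{k:\lambda_k=\lambda\}$. If $C=N$, then $\lambda$ is a nonnegative constant and $g-\lambda h$ is constant, so we are done. Assume $C\ne N$.

We claim that, for $k\in C$ and $l\notin C$, $\partial_kh$ cannot have strictly opposite signs at two points of the cube that differ only in $t_l$. Suppose it does, and write
\[
h=\alpha t_kt_l+\beta t_k+\gamma t_l+\delta,\qquad g=\alpha't_kt_l+\beta't_k+\gamma't_l+\delta',
\]
where the coefficients are polynomials in the remaining variables. On a nonempty open set of those variables, $\alpha t_l+\beta$ changes sign at some $t_l\in(0,1)$, and $\alpha't_l+\beta'$ must vanish at the same point. Hence $\alpha\not\equiv0$ and $\alpha\beta'\equiv\alpha'\beta$. It follows that
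\[
\lambda_k=\frac{\alpha'}{\alpha}=\lim_{t_k\to\infty}\frac{\alpha't_k+\gamma'}{\alpha t_k+\gamma}=\lim_{t_k\to\infty}\lambda_l .
\]
So every variable absent from $\lambda_l$ is absent from $\lambda_k$. By the choice of $\lambda$, the two functions depend on the same variables. Then $\lambda_l$ does not depend on $t_k$, and the display gives $\lambda_l=\lambda_k$. This contradicts $l\notin C$ and proves the claim.

Let $k\in C$ and let $t$ be generic for $\partial_kh$. Setting the coordinates outside $C$ to zero one at a time, we see that $\partial_kh(t)$ and $\partial_kh(t_C,0)$ have the same sign. By continuity, $\partial_kg(t)\,\partial_kh(t_C,0)\ge0$ for all $t$. The inductive hypothesis for $g(\cdot,t_{-C})$ and $h(\cdot,0)$ gives $g(t)\le g(0,t_{-C})$. The inductive hypothesis for $g(0,\cdot)$ and $h(0,\cdot)$ gives $g(0,t_{-C})\le g(0)$.
\end{proof}

Next we restate coherence algebraically. Fix a statistic $f$ and a set $L$ of switches closed under reversal. A \emph{walk} in $L$ is a sequence $\gamma=(v_1,\dots,v_n)$ of members of $L$, with $n\ge1$. Put
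\[
P_\gamma=\partial_{v_1}f\cdot\partial_{v_2}g_{v_1}\cdots\partial_{v_n}g_{v_{n-1}}.
\]
Reversing $v_n$ negates $P_\gamma$, and reversing any other entry leaves it unchanged. Therefore $w$ is reachable from $f$ at $\pi$ iff $P_\gamma(\pi)>0$ for some walk $\gamma$, in the set of all switches, that ends at $w$. Say that $f$ is \emph{coherent on $L$} iff $P_\gamma P_{\gamma'}\ge0$ on $X$ for any two walks in $L$ with the same last entry. If $P_\gamma\not\equiv0$ and the last entry of $\gamma$ is persistent, then all its entries are. So $f$ is coherent iff it is coherent on the set of persistent switches.

The \emph{level} $\ell(w)$ of $w\in L$ is the least length of a walk $\gamma$ in $L$ that ends at $w$ and has $P_\gamma\not\equiv0$. It is $\infty$ if there is no such walk. Clearly $\ell(\bar w)=\ell(w)$. For $w$ of finite level, let $P_w$ be the polynomial of one such shortest walk, chosen so that $P_{\bar w}=-P_w$. Add a symbol $o$ with $\ell(o)=0$, $g_o=f$, and $P_o=1$. For $v\in L\cup\{o\}$ of finite level and $w\in L$, we have the following facts.
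\begin{itemize}
\item[(F1)] If $\ell(w)>\ell(v)+1$, then $g_v$ is invariant along $d_w$.
\item[(F2)] If $\ell(w)>\ell(v)$ or $w=v$, then $P_v$ is invariant along $d_w$.
\item[(F3)] If $f$ is coherent on $L$ and $\ell(w)<\infty$, then $P_v\cdot\partial_wg_v\cdot P_w\ge0$ on $X$.
\end{itemize}
For (F1) and (F3), append $w$ to the walk defining $P_v$. For (F2), let $n=\ell(v)$. The factors of $P_v$ are $\partial_{v_{r+1}}g_{v_r}$, where $v_0=o$ and $\ell(v_r)=r<n$. If $\ell(w)>n$, all of them are invariant along $d_w$ by (F1). If $w=v$, this applies to all but the last, and the last is $\partial_vg_{v_{n-1}}$, which is invariant along $d_v$.

Call $\pi$ \emph{regular} iff none of the nonzero polynomials of the form $\partial_wf$ or $\partial_wg_v$ vanishes at $\pi$. Every $P_w$ is nonzero at a regular point.

\begin{lemma}\label{lem:key}
Fix $p$. If $f$ is coherent on $L(p)$, then some QRE maximizes $f$ over $R$.
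\end{lemma}

\begin{proof}
Take levels with respect to $L=L(p)$. A \emph{cell} is a pair $k=(j,B)$ with $m_k:=m_j^R(B)>0$. Write $B_k=B$, and write $[a,b]$ for the switch $(j,a,b)\in L$ when $a,b\in B_k$ are distinct. Let $Z=\times_kB_k$. Each $z\in Z$ defines a profile $\pi(z)\in R$, in which the types in cell $k$ play $z_k$. Since $R=T(R)$, every statistic attains its maximum over $R$ at some $\pi(z)$. Steps 1--3 prove the following.
\begin{quote}
$(\star)$ There is $z\in Z$ such that $\pi(z)$ maximizes over $R$ both $f$ and every $g_{[z_k,b]}$ with $b\in B_k\setminus\{z_k\}$ and $\ell([z_k,b])<\infty$.
\end{quote}
For $\varepsilon\in(0,1)$, choose $\xi\in X$ so that the finitely many points $\pi^\varepsilon(y)=(1-\varepsilon)\pi(y)+\varepsilon\xi$, $y\in Z$, are all regular. It suffices to find $z$ such that $\pi^\varepsilon(z)$ maximizes the statistics in $(\star)$ among these points. Indeed, $Z$ is finite, so the same $z$ works along a sequence $\varepsilon\to0$.

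\medskip\noindent\textbf{Step 1: the choice of $z$.}
Write $y\sim_ny'$ iff, for every $k$, either $y_k=y'_k$ or $\ell([y_k,y'_k])>n$. The identity $\partial_{[a,c]}=\partial_{[a,b]}+\partial_{[b,c]}$ gives $\ell([a,c])\ge\min\{\ell([a,b]),\ell([b,c])\}$ for distinct $a,b,c\in B_k$. So $\sim_n$ is an equivalence relation, and it becomes finer as $n$ grows.

Let $n^*$ be the largest finite level, and take any $z^0\in Z$. For $n=1,\dots,n^*$, define the statistic
\[
h_n=\sum_{v:\,\ell(v)=n-1}P_v\big(\pi^\varepsilon(z^{n-1})\big)\,g_v,
\]
and let $z^n$ maximize $h_n\circ\pi^\varepsilon$ over the $\sim_{n-1}$-class of $z^{n-1}$. Put $z=z^{n^*}$ and $\pi^*=\pi^\varepsilon(z)$. Then $z\sim_nz^n$ for each $n$. By (F2), the coefficient of $g_v$ in $h_n$ equals $P_v(\pi^*)$. By (F1), $h_n(\pi^*)=h_n(\pi^\varepsilon(z^n))$. Hence $z$ maximizes $h_n\circ\pi^\varepsilon$ over its own $\sim_{n-1}$-class.

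\medskip\noindent\textbf{Step 2: signs.}
Given $y\in Z$, let $N=\{k:y_k\ne z_k\}$, $w_k=[y_k,z_k]$, and
\[
\chi(t)=\pi^*+(1-\varepsilon)\sum_{k\in N}m_kt_kd_{w_k}\in X,\qquad t\in[0,1]^N.
\]
For any statistic $h$, the function $h\circ\chi$ is multi-affine, and its $k$th partial derivative is a positive multiple of $(\partial_{w_k}h)\circ\chi$.

For $1\le n\le n^*$, let $N_n=\{k\in N:\ell(w_k)=n\}$, and let $F_n$ be the face of the cube on which the coordinates outside $N_n$ vanish. Its vertices correspond to members of the $\sim_{n-1}$-class of $z$, so $0$ maximizes $h_n\circ\chi$ on $F_n$. By (F2), $P_v\circ\chi$ is constant on $F_n$ when $\ell(v)=n-1$. Summing (F3) over these $v$ gives
\begin{equation}\label{eq:h}
\partial_{w_k}h_n\cdot P_{w_k}\ge0\quad\text{on }\chi(F_n),\qquad k\in N_n.
\end{equation}
The inequality is strict at $\pi^*$, because $\pi^*$ is regular and $\partial_{w_k}g_v\not\equiv0$ for some $v$ of level $n-1$. Since $0$ is a maximizer, $\partial_{w_k}h_n(\pi^*)<0$, and so $P_{w_k}(\pi^*)<0$. As $y$ was arbitrary, $P_{[z_k,b]}(\pi^*)>0$ for every switch $[z_k,b]$ of finite level.

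\medskip\noindent\textbf{Step 3: global optimality.}
Let $v\in L\cup\{o\}$ have finite level and $P_v(\pi^*)>0$, and let $y\in Z$. By Step 2, $(\star)$ follows once we show that $g_v(\pi^\varepsilon(y))\le g_v(\pi^*)$.

If $\partial_{w_k}g_v\equiv0$, replacing $y_k$ by $z_k$ does not change the left side. So assume that $\partial_{w_k}g_v\not\equiv0$ for all $k\in N$. Then every $w_k$ has finite level. Put $D_k=(\partial_{w_k}g_v\cdot P_{w_k})\circ\chi$. This polynomial is nonzero at $0$, does not depend on $t_k$ by (F2), and satisfies $(P_v\circ\chi)D_k\ge0$ by (F3).

Let $t$ be generic for $P_v\circ\chi$ and the $D_k$, and move from $0$ to $t$ one coordinate at a time. When $t_k$ moves, $D_k$ stays at a nonzero value, so $P_v\circ\chi$ has the same sign before and after. Hence $P_v(\chi(t))>0$, and therefore $D_k(t)>0$ for all $k$. By continuity,
\begin{equation}\label{eq:g}
\partial_{w_k}g_v\cdot P_{w_k}\ge0\quad\text{on }\chi([0,1]^N),\qquad k\in N.
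\end{equation}

Let $t^n$ be the vertex with $t^n_k=1$ iff $\ell(w_k)>n$. Thus $\chi(t^0)=\pi^\varepsilon(y)$ and $\chi(t^{n^*})=\pi^*$. For $1\le n\le n^*$, define on $F_n$
\[
\tilde g(s)=g_v(\chi(t^n+s)),\qquad\tilde h(s)=h_n(\chi(s)).
\]
For $k\in N_n$, (F2) gives $P_{w_k}(\chi(t^n+s))=P_{w_k}(\chi(s))$, and this is a nonzero polynomial in $s$. So \eqref{eq:h} and \eqref{eq:g} imply $\partial_k\tilde g\cdot\partial_k\tilde h\ge0$ on a dense subset of $F_n$, hence on $F_n$. By Step 2, $0$ maximizes $\tilde h$ and $\partial_k\tilde h(0)\ne0$. Lemma~\ref{lem:rigid} now yields $g_v(\chi(t^{n-1}))\le g_v(\chi(t^n))$. Chaining these inequalities proves $(\star)$.

\medskip\noindent\textbf{Step 4: a fixed point.}
Take $z$ as in $(\star)$. Let $B'_k$ consist of $z_k$ and the $b\in B_k\setminus\{z_k\}$ with $\ell([z_k,b])=\infty$. Let $Y\subseteq R$ be the compact convex set of profiles obtained when each cell $k$ mixes over $B'_k$. By (F1), $f$ and all $g_v$ of finite level are constant on $Y$. So every $\pi\in Y$ maximizes the statistics in $(\star)$.

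Let $\pi\in Y$, and let $\theta_j$ be a type in cell $k$ with a unique best response $b$ to $\pi$. Then $b\in B_k$. Suppose $b\notin B'_k$. The action $z_k$ is a best response for $\theta_j$ to some $\rho\in R$, so
\[
g_{[z_k,b]}(\pi)\ge g_{[z_k,b]}(\rho)\ge\theta_{j,b}-\theta_{j,z_k}.
\]
Thus $z_k$ is at least as good as $b$ against $\pi$, a contradiction. Hence $\sigma(Y)\subseteq Y$. By Brouwer's theorem, $Y$ contains a QRE, and it maximizes $f$ over $R$.
\end{proof}

\subsection{Two lemmas for necessity}

\begin{lemma}\label{lem:prop}
Let $p$ be positive.

(a) If $g_w$ is not constant on $R$, then $w\in L(p)$.

(b) Suppose that a QRE $\pi$ maximizes $f$ over $R$. If $w$ is reachable from $f$ at $\pi$, then $\pi$ maximizes $g_w$ over $R$. If $\bar w$ is reachable too, then $g_w$ is constant on $R$.
\end{lemma}

\begin{proof}
Let $w=(j,a,b)$, and let $\pi,\rho\in R$ satisfy $g_w(\pi)<g_w(\rho)$. Consider the types with $g_w(\pi)<\theta_{j,b}-\theta_{j,a}<g_w(\rho)$ whose other shocks are sufficiently low. They contain an open set, of mass $\delta>0$, on which $b$ is the unique best response to $\pi$ and $a$ is a best response to $\rho$. This proves (a).

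If $\pi$ is a QRE, let these types play $a$ and let all others best respond to $\pi$. This shows that $\pi+\delta d_w\in T(R)=R$. Consequently, if a QRE $\pi$ maximizes a statistic $h$ over $R$ and $\partial_wh(\pi)>0$, then no such $\rho$ exists, that is, $\pi$ maximizes $g_w$. Part (b) follows by induction along a path and from $g_{\bar w}=-g_w$.
\end{proof}

Below, $\|\cdot\|$ is the maximum norm, and the constants in $O(\cdot)$ do not depend on $\eta$.

\begin{lemma}\label{lem:build}
Let $\pi^0\in X$ be completely mixed. Let $K$ be a nonempty set of switches, containing no switch together with its reverse, such that $S_v:=\sum_{w\in K}|\partial_wg_v(\pi^0)|>0$ for all $v\in K$. For every sufficiently small $\eta>0$ there is a positive $p$ with the following properties.

(a) For all $\pi\in X$,
\begin{equation}\label{eq:sigma}
\sigma(\pi)=\pi^0+\eta\sum_{v\in K}t_v(\pi)d_v+r(\pi),\qquad\|r(\pi)\|\le\eta\|\pi-\pi^0\|,
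\end{equation}
where $t_v(\pi)$ is the point of $[-1,1]$ nearest to
\[
\frac{g_v(\pi)-g_v(\pi^0)}{\eta(1-\sqrt\eta)S_v}.
\]

(b) No $g_v$ with $v\in K$ is constant on $R(p)$.
\end{lemma}

\begin{proof}
We build $p_i$ as a mixture of groups. For each $v=(i,a,b)\in K$ there is a group of mass $2\eta$. In it, $\theta_{i,a}$ is uniform on $[0,1]$, and $\theta_{i,b}-\theta_{i,a}$ is independent and uniform on the interval with center $g_v(\pi^0)$ and radius $\eta(1-\sqrt\eta)S_v$. The other shocks are independent and uniform on an interval so low that only $a$ and $b$ can be best responses. This group contributes $\eta(e_a+e_b)+\eta t_v(\pi)(e_a-e_b)$ to $\sigma_i(\pi)$.

For small $\eta$, the vector $\beta_i=\pi_i^0-\eta\sum_{(i,a,b)\in K}(e_a+e_b)$ is strictly positive, and its entries sum to the remaining mass of population $i$. Give the remaining agents the shocks
\[
\theta_{i,a}=-u_i(a,\pi^0_{-i})+\big(\log\beta_i(a)+\zeta_a\big)/\lambda,
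\]
with $\zeta_a$ independent standard Gumbel variables. This makes $p$ positive. These agents choose $a$ with probability proportional to $\beta_i(a)\exp\{\lambda(u_i(a,\pi_{-i})-u_i(a,\pi^0_{-i}))\}$. Their contribution to $\sigma_i$ equals $\beta_i$ at $\pi^0$ and has Lipschitz constant $O(\lambda)$. A small enough $\lambda>0$ gives (a).

For (b), let $Y=\{\pi^0+\eta\sum_{w\in K}s_wd_w:s\in[-1,1]^K\}$, a compact product subset of $X$. Fix $v\in K$ and take $s_w=\pm\sgn\partial_wg_v(\pi^0)$. At the two resulting points of $Y$,
\[
g_v-g_v(\pi^0)=\pm\eta S_v+O(\eta^2),
\]
so $t_v=\pm1$ for small $\eta$. Hence each type in the group of $v$ can justify either of its two actions by a belief in $Y$. Let each group split arbitrarily between its two actions, and let the remaining agents best respond to $\pi^0$. This generates all of $Y$, so $Y\subseteq T(Y)$. By Lemma~\ref{lem:R}, $Y\subseteq R(p)$, and $g_v$ is not constant on $Y$.
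\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is coherent, then $f$ and $-f$ are coherent on $L(p)$ by Lemma~\ref{lem:R}(b), and Lemma~\ref{lem:key} gives (ii). Clearly (ii) implies (iii).

Suppose that $f$ is not coherent. Then, at some $\pi^0$, a persistent switch $w$ and its reverse are both reachable from $-f$. The arrows on the two paths are strict inequalities, so they remain in a neighborhood of $\pi^0$. We may therefore take $\pi^0$ completely mixed and regular. Let $K$ contain one switch from each pair $\{v,\bar v\}$ of persistent switches, with $w\in K$. Persistence and regularity give $S_v>0$ for all $v\in K$.

Take $p$ from Lemma~\ref{lem:build}. By \eqref{eq:sigma}, every QRE is within $O(\eta)$ of $\pi^0$. So, for small $\eta$, both $w$ and $\bar w$ are reachable from $-f$ at every QRE. If a QRE minimized $f$ over $R$, Lemma~\ref{lem:prop}(b) would make $g_w$ constant on $R$, contrary to Lemma~\ref{lem:build}(b). Hence (iii) fails.
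\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(a) Sufficiency follows from Theorem~\ref{thm:main} and $\emptyset\ne Q\subseteq R$. For necessity, let $|R|>1$. By Lemma~\ref{lem:R}(b), $L(p)$ contains a switch of each player. Let $(j,a,b)\in L(p)$ and let $c$ be any other action of $j$. Since $g_{(j,a,b)}=g_{(j,a,c)}+g_{(j,c,b)}$, one of the last two gains is not constant on $R$, and its switch is in $L(p)$ by Lemma~\ref{lem:prop}(a). So the vectors $d_v$, $v\in L(p)$, span all directions of $X$, and the convex set $R$ has full dimension. In particular, no persistent switch has a gain that is constant on $R$.

With two players, the arrows between switches and the arrows from $-\pi_i(a_i)$ do not depend on $\pi$. So if $a_i$ is not coherent, Lemma~\ref{lem:prop}(b) shows that no QRE minimizes $\pi_i(a_i)$ over $R$.

(b) A persistent switch exists, and by (a) it suffices to find a positive i.i.d.\ $p$ with $|R|>1$. For each persistent $v=(j,a,b)$, fix a persistent $w(v)$ with $\partial_{w(v)}g_v>0$. Let $c^v\in\mathbb R^{A_j}$ be the derivative of the vector $(u_j(a',\pi_{-j}))_{a'\in A_j}$ along $d_{w(v)}$. It is constant, and $c^v_a>c^v_b$. Let $\zeta$ be a standard normal vector in $\mathbb R^{A_j}$, and put
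\[
\delta_v=|A_j|^{-|A_j|}\Pr\big(b\text{ maximizes }\zeta\text{ and }a\text{ maximizes }\zeta+c^v\big)>0.
\]
Let $\varepsilon=\min_v\delta_v$.

For $\rho\in X$, let $p_j^\rho$ draw the shocks independently from the equal-weight mixture of the normal laws with means $-u_j(a',\rho_{-j})$, $a'\in A_j$, and variance $\varepsilon^2$. The quantal response to $\rho$ under $p^\rho$ is continuous in $\rho$. By Brouwer's theorem, some $\rho$ is a QRE for $p=p^\rho$.

With weight $|A_j|^{-|A_j|}$, the mixture $p_j$ contains the law of $(-u_j(a',\rho_{-j})+\varepsilon\zeta_{a'})_{a'}$. Such a type has payoff vector $\varepsilon\zeta$ against $\rho$. Thus $\rho_j(b)\ge\delta_v\ge\varepsilon$, and $\rho+\varepsilon d_v\in X$ for every persistent $v=(j,a,b)$. Against $\rho+\varepsilon d_{w(v)}$, the same type has payoff vector $\varepsilon(\zeta+c^v)$. So a mass of at least $\varepsilon$ plays $b$ against $\rho$ and can justify $a$ by the belief $\rho+\varepsilon d_{w(v)}$. The sets
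\[
Y_j=\{\rho_j\}\cup\{\rho_j+\varepsilon(e_a-e_b):(j,a,b)\text{ is persistent}\}
\]
therefore satisfy $Y\subseteq T(Y)$. By Lemma~\ref{lem:R}, $|R|>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Apply the description of reachability by walks to $f=g_v$. It shows that the game is balanced iff, along every closed sequence $v\to v_1\to\dots\to v_n=v$, the product of the cross effects is nonnegative on $X$.

\medskip\noindent\emph{(i) implies (ii).}
Let $|R|>1$. Then $L(p)\ne\emptyset$. Choose $v$ in a strongly connected component of the graph $(L(p),\to)$ that no edge leaves. We claim that $f=g_v$ is coherent on $L(p)$. Let $\gamma$ and $\gamma'$ be walks in $L(p)$ that end at $w$ and have nonzero polynomials. Then $w$ lies in the component, so there is a path from $w$ back to $v$. Let $P\not\equiv0$ be the product of its cross effects. Balance gives $P_\gamma P\ge0$ and $P_{\gamma'}P\ge0$. Hence $P_\gamma P_{\gamma'}\ge0$ wherever $P\ne0$, and so on all of $X$. This proves the claim.

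By Lemma~\ref{lem:key}, applied to $g_v$ and $-g_v$, QREs attain both the maximum and the minimum of $g_v$ over $R$. These differ by Lemma~\ref{lem:R}(b), so $|Q|>1$.

\medskip\noindent Clearly (ii) implies (iii).

\medskip\noindent\emph{(iii) implies (i).}
Suppose that $\bar w$ is reachable from $w$ at $\pi^0$, which we may take completely mixed. Let $C$ be the strongly connected component of $w$ under the arrows $\Rightarrow$ at $\pi^0$. Reversing all switches preserves arrows, so $\bar w\in C$ and $C$ is closed under reversal. Let $K$ contain one switch from each pair $\{v,\bar v\}\subseteq C$. Then $S_v>0$ for $v\in K$. For $p$ from Lemma~\ref{lem:build}, $\pi^0$ is a QRE and $|R|>1$. It remains to show that there is no other QRE when $\eta$ is small.

Suppose that there are QREs $\pi^\eta\ne\pi^0$ along a sequence $\eta\to0$, and put $t^\eta=(t_v(\pi^\eta))_{v\in K}$. By \eqref{eq:sigma}, $t^\eta\ne0$ and $\|\pi^\eta-\pi^0\|=O(\eta\|t^\eta\|)$. Using \eqref{eq:sigma} again and expanding $g_v$ at $\pi^0$, we get
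\[
g_v(\pi^\eta)-g_v(\pi^0)=\eta\sum_{v'\in K}\partial_{v'}g_v(\pi^0)\,t^\eta_{v'}+O(\eta^2\|t^\eta\|).
\]
Truncation to $[-1,1]$ multiplies a number by a factor in $(0,1]$. Along a subsequence, these factors converge to some $\kappa_v\in[0,1]$, and $t^\eta/\|t^\eta\|$ converges to some $\tau$ with $\|\tau\|=1$. Then
\[
\tau_v=\frac{\kappa_v}{S_v}\sum_{v'\in K}\partial_{v'}g_v(\pi^0)\,\tau_{v'},\qquad v\in K.
\]
Extend $\tau$ and $\kappa$ to $C$ by $\tau_{\bar v}=-\tau_v$ and $\kappa_{\bar v}=\kappa_v$. The equation then says that, for each $v\in C$, $\tau_v$ is $\kappa_v$ times an average, with strictly positive weights, of the $\tau_{v'}$ with $v'\in C$ and $v\Rightarrow v'$. So $\tau_v=1$ forces $\tau_{v'}=1$ for all those $v'$. Some $v\in C$ has $\tau_v=1$, and strong connectivity then gives $\tau_{\bar v}=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
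In a supermodular game, arrows from an upward switch or a nondecreasing statistic lead only to upward switches. Arrows from downward switches lead only to downward ones. This gives sufficiency in (a) and (b).

Let $f$ be nonconstant and coherent. By full interaction, all switches are persistent and, with $L$ the set of all switches, have finite level. At regular points put $s_v=\sgn P_v$. By (F3),
\begin{equation}\label{eq:ss}
s_vs_w=\sgn\partial_wg_v\qquad\text{whenever $v$ and $w$ belong to different players.}
\end{equation}
Take two regular points that differ by a multiple of $d_w$, where $w$ belongs to player $j$. By (F2), $s_w$ is the same at both. Cross effects of $j$'s switches do not depend on $\pi_j$. So \eqref{eq:ss} shows first that $s_v$ is the same at both points for every switch $v$ of another player, and then that the same is true for every switch of $j$.

Any two interior regular points are joined by an interior polygonal path with edges parallel to vectors $d_w$. A suitable small translation of the path makes all its corners regular without changing the signs at its ends. Hence each $s_v$ is constant on the interior regular points.

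Define $a>b$ iff $s_{(i,a,b)}=1$. For distinct $a$ and $b$, exactly one of $a>b$ and $b>a$ holds. By (F3) and continuity, $\partial_wg_v\ge0$ and $\partial_vf\ge0$ on $X$ for upward $v$ and $w$. If $a>b>c>a$, the cross effects of an upward switch of another player on $(i,a,b)$, $(i,b,c)$, and $(i,c,a)$ would all be positive at an interior regular point. But they sum to zero. So the relations are linear orders, which proves (a).

Finally, the graph $\to$ on all switches is strongly connected. If the game is balanced, the argument in the proof of Theorem~\ref{thm:unique} shows that any gain $g_v$ is coherent. It is also nonconstant, so (a) gives (b).
\end{proof}

\section{Checking the conditions}\label{app:alg}

\noindent In a two-person game, coherence of an action and balance are reachability questions in a single finite graph. With more players the definitions involve every $\pi\in X$, but they are still easy to check.

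\begin{proposition}
Given the tables of $(u_j)_{j\in I}$ and $f$ with rational entries, coherence of $f$ and balance of the game can be decided in polynomial time.
\end{proposition}

\begin{proof}
Let $L$ be the set of persistent switches. Graph search yields $L$, the levels, and each $P_w$ as a list of factors. Coherence is equivalent to the inequalities in (F3). Indeed, they imply by induction that a nonzero $P_\gamma$ ending at $w$ has the sign of $P_w$ at every regular point.

For balance, fix a base switch in each strongly connected component of $\to$, and let $P_w$ now be the product of cross effects along a shortest path from the base to $w$. The game is balanced iff $P_v\cdot\partial_wg_v\cdot P_w\ge0$ for all $v,w$ in the same component. Necessity follows from the return-path argument in the proof of Theorem~\ref{thm:unique}. Sufficiency follows by multiplying these inequalities around a closed sequence.

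It remains to test whether a product $\Pi$ of nonzero statistics is nonnegative on $X$. In affine coordinates, a statistic is a polynomial of degree at most one in each player's variables. Its irreducible factors are therefore statistics that involve disjoint sets of players. A nonzero statistic $h$ factors across $(J,I\setminus J)$ iff the matrix $(h(a_J,a_{-J}))$ has rank one. There are only $2^{|I|}\le|A|$ sets $J$, so all the irreducible factors of $\Pi$ can be found, and proportional ones identified, in polynomial time.

Call a factor \emph{indefinite} iff it takes both signs on $A$. Any other factor has a constant strict sign in the interior of $X$. We claim that if $\Pi\ge0$, then each indefinite factor $\phi$ has even multiplicity. Otherwise $\Pi=\phi^n\Psi$, where $n$ is odd and $\phi$ does not divide $\Psi$. Join two interior points at which $\phi$ has opposite signs by an interior axis-parallel path with $\phi\ne0$ at the corners. On one edge, parallel to some coordinate $t$, the function $\phi=\alpha t+\beta$ changes sign. The same happens on all nearby parallel segments, and on each of them $\Psi$ must vanish at $t=-\beta/\alpha$. Division in the variable $t$ then shows that $\phi$ divides $\alpha^m\Psi$ for some $m$. This is impossible, since $\phi$ is irreducible and divides neither $\alpha$ nor $\Psi$.

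Hence $\Pi\ge0$ on $X$ iff every indefinite factor has even multiplicity and the product of the remaining factors, including the constant, is positive at the uniform profile.
\end{proof}

\end{document}
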